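\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{The optimal gap for minimal log discrepancies\\ of toric and quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\DeclareMathOperator{\mld}{mld}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

How close to 1 can the minimal log discrepancy (mld) of a complex variety be, if the variety is not canonical? Shokurov's gap conjecture predicts that for each $n$ there is a number $\delta(n)>0$ such that every non-canonical variety of dimension $n$ has mld at most $1-\delta(n)$ \cite[Conjecture 1.2]{Jiang}. It is a special case of his conjecture that mlds satisfy the ascending chain condition.

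For surfaces, the optimal constant is $1/3$. C.~Jiang proved the gap conjecture in dimension 3 \cite{Jiang}. J.~Liu and L.~Xiao then found the optimal constant in that dimension: it is $1/13$, attained by the quotient singularity $\frac{1}{13}(3,4,5)$ \cite[Theorem 1.4]{LX}. For toric and quotient singularities, a gap exists in every dimension by work of A.~Borisov \cite{Borisov}, extended to toric pairs by F.~Ambro \cite{Ambro}. That work rests on a finiteness theorem of J.~Lawrence \cite{Lawrence} and does not give the size of the gap. To our knowledge, the optimal constant has not been determined in any dimension above 3, even for cyclic quotient singularities.

We determine the optimal constant for toric and quotient singularities in all but finitely many dimensions. Let $s_0,s_1,\ldots$ be Sylvester's sequence $2,3,7,43,\ldots$, and put
$$m_n=\frac{s_{n-1}^2+3}{4}.$$
For $n=2,3,4,5$, this is $3$, $13$, $463$, $816313$. For every $n\geq 2$, we construct an isolated cyclic quotient singularity of dimension $n$ with mld $1-1/m_n$ (Theorem \ref{example}). Our main result is that \emph{for $n\geq 300$, no toric or quotient singularity of dimension $n$ has mld strictly between $1-1/m_n$ and $1$} (Theorem \ref{optimal}). The proof shows that the weights of a nearly extremal singularity satisfy a triangular system of linear equations with nonnegative integer coefficients, and then optimizes over such systems.

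For $4\leq n<300$, we only determine the toric and quotient gap up to a factor of 4 (Theorem \ref{alldim}). We do not prove Shokurov's conjecture for arbitrary singularities. The examples do show that any constant $\delta(n)$ in that conjecture must be doubly exponentially small, and we expect $1/m_n$ to be the true value.

\section{Notation}
\label{notation}

{\it Sylvester's sequence} is given by $s_0=2$ and $s_k=s_0\cdots s_{k-1}+1$. Write $d_k=s_k-1$. Then $d_{k+1}=d_ks_k$ and $1/s_k=1/d_k-1/d_{k+1}$, so that
$$\frac{1}{s_0}+\cdots+\frac{1}{s_{k-1}}=1-\frac{1}{d_k}.$$
We will use that $d_4=1806$, $d_5=3263442$, $d_6\doteq 1.07\times 10^{13}$, and $d_7\doteq 1.13\times 10^{26}$. For a real number $x$, let $\{x\}$ be its fractional part and $\|x\|$ its distance to $\Z$. Congruences between real numbers are modulo 1 unless another modulus is named.

Let $X$ be a normal complex variety with $K_X$ $\Q$-Cartier. We define $\mld(X)$ as the infimum of the log discrepancies of all prime divisors over $X$, exceptional or not. Thus $\mld(X)\leq 1$, with equality exactly when $X$ is canonical. See \cite{Kollar} for these notions. The mld can be computed analytically locally, and so our bounds for toric varieties and for quotients $\C^n/G$ apply to varieties locally modeled on them.

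Let $X$ be the affine toric variety of a cone $C$ in a lattice $N$, with $K_X$ $\Q$-Cartier. There is a linear function $A$ equal to 1 on the primitive generators of the rays of $C$. By taking a toric log resolution, one sees that $\mld(X)$ is the minimum of 1 and the values of $A$ on $C\cap N-\{0\}$.

Let $G\subset GL_n(\C)$ be a finite group without reflections; every quotient singularity arises from such a group. If $g\in G$ acts on linear forms with eigenvalues $e^{2\pi i q_0},\ldots,e^{2\pi i q_{n-1}}$, where $0\leq q_j<1$, call the $q_j$ the {\it weights} of $g$ and their sum the {\it age} of $g$. We use the following standard form of the Reid--Tai criterion (compare \cite[Theorem 3.21]{Kollar}): $\mld(\C^n/G)$ is the minimum of 1 and the ages of the elements $g\neq 1$.

To recall why, let $x_j$ be eigencoordinates for $g\neq 1$. The monomial valuation with $v(x_j)=q_j$ is integer-valued on $G$-invariant functions, and its log discrepancy is the age. Conversely, extend the valuation of a prime divisor over $\C^n/G$ to a valuation $v$ on $\C^n$. Its inertia group has a generator $g$ which acts on each eigenfunction $f$ by $e^{2\pi i v(f)}$. The log discrepancy of $v$ is at least $\sum v(x_j)$, hence at least the age of $g$, and it is a positive integer if $g=1$.

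As usual, $\frac{1}{m}(p_0,\ldots,p_{n-1})$ denotes the quotient of $\C^n$ by the cyclic group generated by the diagonal matrix with weights $p_j/m$. It is both a toric and a quotient singularity.

\section{A non-canonical singularity with large mld}

\begin{theorem}
\label{example}
Let $n\geq 2$, $t=d_{n-1}/2$, and $m_n=t^2+t+1=(s_{n-1}^2+3)/4$. Put
$$p_0=\frac{t^2+1}{2},\qquad p_i=\frac{t(t+1)}{s_i}\quad (1\leq i\leq n-2),\qquad p_{n-1}=t.$$
Then $X_n=\frac{1}{m_n}(p_0,\ldots,p_{n-1})$ is an isolated singularity with $\mld(X_n)=1-1/m_n$.
\end{theorem}

In dimensions 2 and 3, we recover the known extremal singularities $\frac13(1,1)$ and $\frac{1}{13}(5,4,3)$. The next two cases are
$$\tfrac{1}{463}(221,154,66,21)\quad\text{and}\quad\tfrac{1}{816313}(407705,272104,116616,18984,903).$$
Since $d_n=4t^2+2t$, we have $m_n>d_n/4$. So $m_n$ grows doubly exponentially.

\begin{conjecture}
For every $n\geq 2$, every non-canonical variety of dimension $n$ has mld at most $1-1/m_n$.
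\end{conjecture}

The weights $p_i/m_n$ for $i\leq n-2$ are slightly less than $1/s_i$. Perturbing Sylvester's fractions so that a cyclic group acts freely in codimension 1, for example by a relation such as $2p_0+p_{n-1}=m_n$, is a device used for Calabi--Yau hypersurfaces in \cite{ETW,Esser,ET}.

\begin{remark}
Liu and Shokurov ask whether the optimal $\delta(n)$ equals the first gap of global log canonical thresholds in dimension $n-1$ \cite[Question 1.13]{LS}. For $n=4$ and $n=5$, the latter gap is conjectured to be $1/311$ and $1/677785$ \cite[Conjecture 6.2]{ET}. By Theorem \ref{example}, a positive answer to the question is incompatible with those values.
\end{remark}

\begin{proof}
(Theorem \ref{example})
Write $m=m_n$. The number $t=s_1\cdots s_{n-2}$ is odd, so the $p_i$ are integers. For $i\geq 1$, $p_i$ divides $m-1$. Also $2p_0+t=m$. So every $p_i$ is prime to $m$, and the group acts freely outside the origin. Since $\sum_{i=1}^{n-2}2/s_i=1-1/t$, we have $\sum p_i=m-1$. Thus the generator has age $1-1/m$.

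Let $0<j<m$, put $x_i=\{jp_i/m\}$, and suppose that the age $A=\sum x_i$ is less than 1. The nonnegative numbers $A$, $s_ix_i$ (for $1\leq i\leq n-2$), and $(t+1)x_{n-1}$ are all congruent to $-j/m$. So $s_ix_i\geq A$ and $(t+1)x_{n-1}\geq A$. Moreover, $2x_0+x_{n-1}$ is a positive integer. Therefore
$$2A=(2x_0+x_{n-1})+x_{n-1}+2\sum_{i=1}^{n-2}x_i\geq 1+\frac{A}{t+1}+A\Big(1-\frac1t\Big).$$
This rearranges to $A\geq t(t+1)/m=1-1/m$.
\end{proof}

\section{A bound in all dimensions}

\begin{theorem}
\label{alldim}
A non-canonical toric or quotient singularity of dimension $n$ has mld at most $1-1/d_n$.
\end{theorem}

Since $d_n<4m_n$, the gap in Theorem \ref{example} is optimal within a factor of 4 among these singularities. Theorem \ref{alldim} is a direct application of known methods for lattice simplices with one interior point. Lemma \ref{minkowski} and its corollary adapt Averkov's product-sum inequalities \cite{Averkov}, which refine the approach of Hensley \cite{Hensley}. Lemma \ref{compare} is a form of the majorization argument for Egyptian fractions \cite{IK,Sound}, applied to simplices in \cite{AKN}. We give the proofs in the generality needed later.

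\begin{definition}
A {\it system} $(a,q)$ consists of positive integers $a_0,\ldots,a_r$ and positive real numbers $q_0,\ldots,q_r$, where $r\geq 1$, such that $a\cdot q=1$. A {\it point} of the system is a vector $x=jq-z$ with $j\in\Z$, $z\in\Z^{r+1}$, and $a\cdot x=1$. A point is {\it forbidden} if all its coordinates are nonnegative and $q_r<x_r<1$. The system is {\it minimal} if it has no forbidden point. We write
$$T_k=\sum_{l\geq k}a_lq_l,\qquad \pi_k=q_0\cdots q_{k-1}.$$
\end{definition}

In particular, $T_0=1$ and $T_{r+1}=0$. For a point with nonnegative coordinates, the condition $x_r<1$ is automatic if $a_r\geq 2$ or if some other coordinate is positive.

\begin{lemma}
\label{reduce}
Let $X$ be a toric or quotient singularity of dimension $n$ with mld $1-\epsilon$, where $\epsilon>0$. Then there is a minimal system with $r\leq n$, all $a_i=1$, $q_0\geq\cdots\geq q_{r-1}$, and $q_r=\epsilon$.
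\end{lemma}

\begin{proof}
In the toric case, choose a lattice point in the cone with $A=1-\epsilon$. By Carath\'eodory's theorem, it can be written as $\sum_{i<r}q_iv_i$ with $q_i>0$ and with $v_i$ linearly independent primitive ray generators. Put $q_r=\epsilon$. A forbidden point $x$ would give a nonzero lattice point $\sum_{i<r}x_iv_i$ in the cone with $A=1-x_r<1-\epsilon$.

In the quotient case, let $q_0,\ldots,q_{r-1}$ be the nonzero weights of an element $g\neq1$ of least age, and put $q_r=\epsilon$. A forbidden point $x=jq-z$ would show that $g^j\neq 1$ has age $1-x_r<1-\epsilon$.
\end{proof}

\begin{lemma}
\label{minkowski}
Let $a\in\Z^k$ and $q\in(0,1)^k$, and suppose that $T=1-a\cdot q$ satisfies $0<T<\prod q_i$. Then there is $z\in\Z^k$ such that $g=a\cdot z$ satisfies
$$1\leq g\leq \frac1T\sum|a_i|q_i\qquad\text{and}\qquad |gq_i-z_i|<q_i\quad\text{for all }i.$$
\end{lemma}

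\begin{proof}
The $k$ linear forms $(a\cdot z)q_i-z_i$ in $z$ have determinant $\pm T$. By Minkowski's theorem, some nonzero $z\in\Z^k$ has $|gq_i-z_i|<q_i$ for all $i$. Here $g\neq 0$ because $q_i<1$, and we can change sign so that $g\geq 1$. Finally, $gT=\sum a_i(z_i-gq_i)$.
\end{proof}

\begin{corollary}
\label{productsum}
A minimal system satisfies $T_k\geq\pi_k$ for $1\leq k\leq r$.
\end{corollary}

\begin{proof}
Otherwise, apply Lemma \ref{minkowski} to the first $k$ coordinates and extend $z$ by zero. Then $(1+g)q-z$ is a forbidden point.
\end{proof}

Let $\varphi(u)=u-1-\log u$, which is nonnegative for $u>0$.

\begin{lemma}
\label{compare}
Consider a system with all $a_i=1$ and $q_0\geq\cdots\geq q_{k-1}$, where $k\leq r$. Let $1=T_0^*>T_1^*>\cdots>T_k^*=T_k$ be numbers with $T_j^*\leq T_j$, and put $q_j^*=T_j^*-T_{j+1}^*$. Then
$$\log\frac{\pi_k}{q_0^*\cdots q_{k-1}^*}\geq\sum_{j<k}\varphi(q_j^*/q_j)\geq 0.$$
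\end{lemma}

\begin{proof}
By summation by parts, the left side minus the middle is
$$\sum_{j<k}\frac{q_j-q_j^*}{q_j}=\sum_{j=1}^{k-1}(T_j-T_j^*)\Big(\frac{1}{q_j}-\frac{1}{q_{j-1}}\Big)\geq 0.\qedhere$$
\end{proof}

\begin{proof}
(Theorem \ref{alldim})
For the system of Lemma \ref{reduce}, we show by induction that
\begin{equation}
\label{sylv}
T_k\geq 1/d_k\qquad (0\leq k\leq r).
\end{equation}
If this first fails at $k$, apply Lemma \ref{compare} with $T_j^*=1/d_j$ for $j<k$. We get
$$\pi_k\geq\frac{1}{d_{k-1}}\Big(\frac{1}{d_{k-1}}-T_k\Big)>\frac{1}{d_k}>T_k,$$
contradicting Corollary \ref{productsum}. So $\epsilon=T_r\geq 1/d_r\geq 1/d_n$.
\end{proof}

\section{Integer relations among the weights}
\label{relationsection}

We now show that if the first few $q_i$ in a minimal system are close to suitable unit fractions, then the errors are exactly integer combinations of the remaining $q_l$. This lets us pass to a system with fewer coordinates.

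A {\it head} of a system consists of positive integers $b_0,\ldots,b_{K-1}$, where $1\leq K\leq r$, such that
$$\sum_{i<K}\frac{a_i}{b_i}=1-\frac1D,\qquad D=b_0\cdots b_{K-1}.$$
In this section, the index $i$ runs over $0,\ldots,K-1$ and the index $l$ over $K,\ldots,r$. Dot products are taken over the indices for which both vectors are defined. Put $\omega_i=a_i/b_i$ and $\eta_i=1-b_iq_i$. Then
\begin{equation}
\label{tail}
T_K=1/D+\omega\cdot\eta.
\end{equation}
We are looking for integers $w_{il}$ with
\begin{equation}
\label{relation}
\eta_i=\sum_l w_{il}q_l.
\end{equation}
Given such integers, write $w_i=(w_{il})_l$ and define
$$a_l'=D\Big(a_l-\sum_i\omega_iw_{il}\Big),\qquad T_k'=\sum_{l\geq k}a_l'q_l,\qquad \pi_k'=q_K\cdots q_{k-1}.$$
The $a_l'$ are integers, and $T_K'=1$ by \eqref{tail}.

\begin{proposition}
\label{relations}
Let $(a,q)$ be a minimal system with a head. Assume that $K<r$ or $a_r\geq 2$, and that $T_k\leq 6\pi_k$ for $K<k\leq r$. Let $\sigma$ be a number such that, for all $i$,
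$$10^4/D\leq\sigma\leq\omega_i/10\qquad\text{and}\qquad D|\eta_i|\leq\sigma.$$
Then:
\begin{enumerate}
\item[(a)] Each $\eta_i$ is positive. There are integers $w_{il}$ satisfying \eqref{relation}, with $|w_{il}|\leq 3a_l/\sigma$ and $\sum_l|w_{il}|q_l\leq 2\eta_i$.
\item[(b)] For $K\leq k\leq r$, we have $T_k'\geq\pi_k'\geq D\pi_k$.
\end{enumerate}
\end{proposition}

The next two lemmas produce points of any system with a head.

\begin{lemma}
\label{points}
Let $\tau$, $\xi_l$, and $Y_i$ be real numbers with $\xi_l\equiv\tau q_l$ and $Y_i\equiv-\tau\eta_i$. Put $h=D(1-\omega\cdot Y-a\cdot\xi)$. Then
$$x_i=\frac{Y_i-h\eta_i}{b_i},\qquad x_l=\xi_l+hq_l$$
defines a point of the system.
\end{lemma}

\begin{proof}
By \eqref{tail}, $a\cdot x=\omega\cdot Y+a\cdot\xi+h/D=1$. The numbers $y_i=Y_i+\tau\eta_i$ and $z_l=\tau q_l-\xi_l$ are integers. Using \eqref{tail} again,
$$j:=\tau+h=D(1-\omega\cdot y+a\cdot z).$$
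This is an integer, because each $D\omega_i$ is. The integers $D\omega_{i'}$ have sum $D-1$, and they are divisible by $b_i$ for $i'\neq i$. So $D\omega_i\equiv-1\pmod{b_i}$, and hence $j\equiv y_i\pmod{b_i}$. Finally, $x_i=jq_i-(j-y_i)/b_i$ and $x_l=jq_l-z_l$.
\end{proof}

\begin{lemma}
\label{descend}
Suppose that \eqref{relation} holds. If $j\in\Z$, $\xi_l\equiv jq_l$, and $a'\cdot\xi=1$, then $x_i=(1-w_i\cdot\xi)/b_i$ and $x_l=\xi_l$ define a point of $(a,q)$.

Consequently, if $(a,q)$ is minimal, $K<r$, and $a_l'\geq\max(1,w_{il})$ for all $i$ and $l$, then $(a',(q_K,\ldots,q_r))$ is a minimal system.
\end{lemma}

\begin{proof}
Apply Lemma \ref{points} with $\tau=j$ and $Y_i=1-w_i\cdot\xi$. Then $h=1-a'\cdot\xi=0$, which gives the first statement. A forbidden point $\xi$ of the smaller system would have $w_i\cdot\xi\leq a'\cdot\xi=1$, and so it would extend to a forbidden point of $(a,q)$.
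\end{proof}

Under the hypotheses of Proposition \ref{relations}, the numbers $q_l$ decrease rapidly. Indeed, $\sigma<1/10$ and $D>10^5$. By \eqref{tail} and Corollary \ref{productsum}, each of $\pi_K$, $T_K$, and $q_l$ is at most $2/D$. Put $\kappa_K=0$ and $\kappa_l=q_l/q_{l-1}$ for $l>K$. Then $a_l\kappa_l\leq T_l/q_{l-1}\leq 6\pi_{l-1}$ for $l>K$. Summing gives, for $K\leq k\leq r$,
\begin{equation}
\label{lacunary}
\sum_{l>k}a_l\kappa_l\leq 12\pi_k\leq\frac{24}{D}\leq\frac{\sigma}{100},
\qquad\text{and hence}\qquad \frac{T_{k+1}}{q_k}\leq\frac{24}{D}.
\end{equation}

\begin{lemma}
\label{tools}
Assume the hypotheses of Proposition \ref{relations}.
\begin{enumerate}
\item[(1)] Let $K\leq k\leq r+1$, and let $\tau_0$ and $\alpha_K,\ldots,\alpha_{k-1}$ be real. There is $\tau\geq\tau_0$ such that $\tau q_l\equiv\alpha_l+\nu_l$ with $0\leq\nu_l\leq 2\kappa_l$ for $K\leq l<k$. If $k\leq r$, we can also arrange that $(\tau-\tau_0)q_k\leq 2\kappa_k$.
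\item[(2)] Suppose that $\xi_l\equiv\tau q_l$, $\xi_l\geq 0$, and $a\cdot\xi\leq\sigma$. Then for each $i$, the number $-\tau\eta_i$ is not congruent to any element of the interval $[\max(0,D\eta_i),\,3/4]$. In particular, $\|\tau\eta_i\|\leq 1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual argument for lacunary sequences. Start from $\tau_0$. For $l=k-1,\ldots,K$ in turn, increase $\tau$ by less than $1/q_l$ to make $\tau q_l\equiv\alpha_l$. For $l>K$, the steps with index less than $l$ add up to at most $2/q_{l-1}$, which gives the bounds.

For (2), suppose that $Y_i\equiv-\tau\eta_i$ lies in that interval. For $i'\neq i$, choose $Y_{i'}\equiv-\tau\eta_{i'}$ in $(\sigma,1+\sigma]$. Then
$$0\leq \omega\cdot Y\leq(1+\sigma)\Big(1-\frac1D\Big)-\frac{\omega_i}{4}\leq 1-\frac1D-\frac{3\sigma}{2}.$$
So the number $h$ in Lemma \ref{points} satisfies $1<h\leq D$. The resulting point has nonnegative coordinates, and $x_l>q_l$ for all $l$. As $K<r$ or $a_r\geq2$, it is forbidden, a contradiction.
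\end{proof}

\begin{proof}
(Proposition \ref{relations})
Taking $\tau=0$ and $\xi=0$ in Lemma \ref{tools}(2) shows that $\eta_i>0$. The rest of (a) is an instance of the familiar principle that a frequency which stays near an integer on a Bohr set is a small integer combination of the frequencies defining that set.

Fix $i$. By induction on $k=K,\ldots,r+1$, we find integers $w_{il}$ for $K\leq l<k$ such that
$$|w_{il}|\leq \frac{3a_l}{\sigma}\qquad\text{and}\qquad\Big|\eta_i-\sum_{K\leq l<k}w_{il}q_l\Big|\leq \frac{T_k}{\sigma}.$$
This holds for $k=K$, since $T_K\geq 1/D$. Suppose that it holds for some $k\leq r$, and write $\eta_i-\sum_{l<k}w_{il}q_l=\beta q_k$. By \eqref{lacunary}, $|\beta|\leq 2a_k/\sigma$. Put $B=\sigma q_k/(2T_{k+1})\geq 50$, with $B=\infty$ if $k=r$.

Let $e$ be an integer with $0\leq e\leq B$. Apply Lemma \ref{tools}(1) with $\tau_0=e/q_k$ and all $\alpha_l=0$. Put $\xi_l=\nu_l$ for $l<k$, $\xi_k=(\tau-\tau_0)q_k$, and $\xi_l=\tau q_l$ for $l>k$. By \eqref{lacunary},
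$$\sum_{l\leq k}a_l\xi_l\leq\frac{\sigma}{50}\qquad\text{and}\qquad\sum_{l>k}a_l\xi_l=(e+\xi_k)\frac{T_{k+1}}{q_k}\leq\frac{\sigma}{2}+\frac{\sigma}{100}.$$
So $\|\tau\eta_i\|\leq 1/4$ by Lemma \ref{tools}(2). On the other hand,
$$\tau\eta_i\equiv e\beta+\Big(\beta\xi_k+\sum_{l<k}w_{il}\xi_l\Big),$$
and the expression in parentheses has absolute value at most $3/50$. Hence $\|e\beta\|<1/3$ for all integers $0\leq e\leq B$.

Steps of length less than $1/3$ cannot jump over the interval $[1/3,2/3]$. So $e\|\beta\|<1/3$ for all these $e$, and therefore $\|\beta\|\leq 1/(2B)$. Let $w_{ik}$ be the integer nearest to $\beta$. Then $|w_{ik}|\leq 3a_k/\sigma$ and $|\beta-w_{ik}|q_k\leq T_{k+1}/\sigma$, which completes the induction. The case $k=r+1$ is \eqref{relation}.

Let $l$ be the first index with $w_{il}\neq 0$. The later terms of \eqref{relation} have total absolute value at most $3T_{l+1}/\sigma\leq 3q_l/100$. That implies the last inequality in (a).

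We turn to (b). As $\eta_i>0$, we have $\pi_K\leq 1/D$, and so $\pi_k'=\pi_k/\pi_K\geq D\pi_k$. Also $T_K'=\pi_K'=1$. Suppose that $T_k'<\pi_k'$ for some $K<k\leq r$. We will construct a forbidden point.

By (a), $\sum_l|a_l'-Da_l|q_l\leq 2\sigma$. Together with \eqref{tail} and \eqref{lacunary}, this gives
$$\sum_l|a_l'|q_l\leq 2,\qquad |T_j'|\leq 24q_K+2\sigma\leq\frac14\quad(j>K),\qquad a_K'q_K=1-T'_{K+1}\geq\frac34.$$
Put $\hat T=\max(T_k',\pi_k'/2)$. Let $\hat q_K=q_K-(\hat T-T_k')/a_K'$, and $\hat q_l=q_l$ for $K<l<k$. Then $1-\sum_{l<k}a_l'\hat q_l=\hat T$. If $\hat T=T'_k$, nothing has changed. Otherwise $\hat T=\pi_k'/2\leq 1/D$, and $q_K/2<\hat q_K<q_K$. In both cases $0<\hat T<\prod_{l<k}\hat q_l$.

Lemma \ref{minkowski} now gives integers $z_l$ for $l<k$ such that $g=a'\cdot z$ satisfies $1\leq g\leq 4/\pi_k'$ and $|g\hat q_l-z_l|<\hat q_l$. Extend $z$ by zero and put $\xi_l=(1+g)q_l-z_l$. All $\xi_l$ are positive, $a'\cdot\xi=1$, and $\xi_r>q_r$. By Lemma \ref{descend}, we have a forbidden point as soon as $w_i\cdot\xi<1$ for all $i$.

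To check that, note that $\xi_l<2q_l$ for $K<l<k$, and that $(1+g)T_k\leq 8T_k/\pi_k'\leq 48\pi_K$. So $\sum_{l>K}a_l\xi_l\leq 100/D$. Since $|a_l'|\leq 4Da_l/\sigma$, the equation $a'\cdot\xi=1$ gives $a_K'\xi_K\leq 1+400/\sigma$, and hence $\xi_K\leq 600q_K/\sigma$. By (a),
$$w_i\cdot\xi\leq\frac{600}{\sigma}\cdot 2\eta_i+\frac{3}{\sigma}\cdot\frac{100}{D}\leq\frac{1200}{D}+\frac{300}{\sigma D}<1.\qedhere$$
\end{proof}

When the inequalities of Corollary \ref{productsum} are nearly equalities and the $a_j$ are large, we can remove one coordinate at a time, and the coefficients are nonnegative.

\begin{proposition}
\label{step}
Let $(a,q)$ be a minimal system with $10^6\leq a_j\leq 10a_0$ for $0\leq j\leq r$, and suppose that
\begin{equation}
\label{tight}
T_k\leq(1+10^{-5})\pi_k\qquad(1\leq k\leq r).
\end{equation}
Put $b=a_0+1$. Then there are integers $0\leq w_l\leq a_l$, not all zero, such that
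$$bq_0+w_1q_1+\cdots+w_rq_r=1.$$
The integers $a_l'=ba_l-a_0w_l$ satisfy $a_l\leq a_l'\leq ba_l$ and $\sum_{l\geq1}a_l'q_l=1$. If $r\geq 2$, then $(a',(q_1,\ldots,q_r))$ is a minimal system that again satisfies \eqref{tight}.
\end{proposition}

\begin{proof}
Take the head with $K=1$ and $D=b_0=b$. The number $\eta=1-bq_0=T_1-\pi_1$ lies in $[0,10^{-5}q_0]$. So $bq_0\leq 1$ and $b\eta\leq 10^{-5}$. Proposition \ref{relations} applies with $\sigma=1/20$. It gives the relation, with $w\neq 0$ and $|w_l|\leq 60a_l$. By part (b), $bT_k-a_0\sum_{l\geq k}w_lq_l\geq b\pi_k$, and so
$$\sum_{l\geq k}w_lq_l\leq\frac{b}{a_0}(T_k-\pi_k)\leq 2\cdot 10^{-5}\,T_k.$$
Dividing by $q_k$ and using \eqref{lacunary}, we find that
\begin{equation}
\label{wsmall}
w_k\leq 2\cdot 10^{-5}a_k+61\cdot 24/b\leq 3\cdot 10^{-5}a_k.
\end{equation}
In particular, $w_k\leq a_k$ and $0<a_k'\leq 61ba_k$.

Suppose that some $w_k$ is negative. Put $\alpha_k=(b-3000)/a_k'$ and $\alpha_l=0$ for $l\neq k$. Lemma \ref{tools}(1), applied to all the indices $1,\ldots,r$, gives $\tau$ and $\xi=\alpha+\nu$ with $\xi_l\equiv\tau q_l$ and $a\cdot\nu\leq 48/b$. Apply Lemma \ref{points} with $Y=-w\cdot\xi$. Here
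$$h=b-a'\cdot\xi=3000-a'\cdot\nu,$$
which lies between $2$ and $3000$. We have
$$|w_k|\alpha_k\geq\frac{|w_k|}{2(a_k+|w_k|)}\geq\frac{1}{2(a_k+1)}\geq\frac{1}{20b}.$$
By \eqref{wsmall}, it follows that
$$bx_0=|w_k|\alpha_k-w\cdot\nu-h\eta\geq\frac1b\Big(\frac{1}{20}-144\cdot 10^{-5}-3000\cdot 10^{-5}\Big)>0.$$
Since $x_l\geq 2q_l$ for $l\geq1$, the point $x$ is forbidden. Thus all $w_l\geq 0$.

From $0\leq w_l\leq a_l$ we get $w_l\leq a_l\leq a_l'\leq ba_l$. For $r\geq 2$, the new system is minimal by Lemma \ref{descend}. It satisfies \eqref{tight} because $T_k'\leq bT_k$ and $\pi_k'\geq b\pi_k$.
\end{proof}

\section{Optimality of the example in high dimensions}

\begin{theorem}
\label{optimal}
Let $n\geq 300$. Every non-canonical toric or quotient singularity of dimension $n$ has mld at most $1-1/m_n$. If equality holds for $\C^n/G$, where $G$ has no reflections, then each nontrivial element of least age has the weights $p_i/m_n$ of Theorem \ref{example}, up to order.
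\end{theorem}

Throughout this section, assume that $n\geq 300$ and that the mld is $1-\epsilon$ with $0<\epsilon\leq 1/m_n$. Take the minimal system of Lemma \ref{reduce}. Since $m_n>d_{n-1}$, inequality \eqref{sylv} forces $r=n$. It suffices to show that $\epsilon=1/m_n$ and $q_i=p_i/m_n$ for $i<n$.

We first show that the six largest weights are extremely close to Sylvester's fractions, and we eliminate them together. After that, Proposition \ref{step} applies to each remaining weight in turn. Put
$$\lambda_k=d_kT_k,\qquad P_k=d_k\pi_k,\qquad\theta_k=1-\frac{\lambda_k-1}{d_{k-1}}.$$
By \eqref{sylv} and Corollary \ref{productsum}, $\lambda_k\geq 1$ and $\lambda_k\geq P_k$. Also $\lambda_n=d_n\epsilon<4$.

\begin{lemma}
\label{close}
For $5\leq k\leq n$, we have $\lambda_k\leq 5$, $P_k\geq\theta_k$, and $T_k\leq 6\pi_k$. For $5\leq k<n$, we have $P_{k+1}\geq P_k\lambda_k\theta_{k+1}$. For $0\leq i\leq 5$, we have $|1-s_iq_i|<10^{-28}$.
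\end{lemma}

\begin{proof}
Let $5\leq k<n$, suppose that $\lambda_{k+1}\leq 5$, and put $L=\min(\lambda_k,6)$. Apply Lemma \ref{compare} to $\pi_{k+1}$, with $T_j^*=1/d_j$ for $j<k$ and $T_k^*=L/d_k$. This gives
$$\lambda_{k+1}\geq P_{k+1}\geq\frac{d_{k+1}}{d_{k-1}}\Big(\frac{1}{d_{k-1}}-\frac{L}{d_k}\Big)\Big(\frac{L}{d_k}-\frac{5}{d_{k+1}}\Big)\geq L\Big(1-\frac{5}{d_{k-1}}\Big)\Big(1-\frac{5}{d_k}\Big).$$
The product of the last two factors over all $k\geq 5$ exceeds $0.99$. By descending induction, $\lambda_k<4/0.99<5$ for $5\leq k\leq n$.

Next, Lemma \ref{compare} with $T_j^*=1/d_j$ for $j<k$ gives
\begin{equation}
\label{defect}
\log(P_k/\theta_k)\geq\sum_{j\leq k-2}\varphi\big(1/(s_jq_j)\big)\geq 0.
\end{equation}
So $P_k\geq\theta_k\geq 1-4/1806$, and $T_k/\pi_k=\lambda_k/P_k\leq 6$. Moreover,
$$P_{k+1}/P_k=s_kq_k=\lambda_k-(\lambda_{k+1}-\lambda_k)/d_k\geq\lambda_k\theta_{k+1}.$$

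Let $\ell_k=\log\lambda_k$. For $k\geq 5$, we have $\lambda_k-1\leq 2.5\,\ell_k$, and so $-\log\theta_k\leq\ell_k/100$. For $6\leq k<n$, the inequalities above give
$$\lambda_{k+1}\geq P_{k+1}\geq\lambda_{k-1}\lambda_k\theta_{k-1}\theta_k\theta_{k+1}.$$
Hence $\ell_{k+1}\geq 0.98(\ell_k+\ell_{k-1})$, which implies that
$$\ell_{k+1}+0.6\,\ell_k\geq 1.58\,(\ell_k+0.6\,\ell_{k-1}).$$
Since $n\geq 300$, we conclude that $\ell_7\leq 3\cdot 1.58^{-293}<10^{-57}$. By \eqref{defect} with $k=7$, we get $\varphi(1/(s_iq_i))<2\cdot 10^{-57}$ for $i\leq 5$. The function $\varphi$ is monotone on each side of 1, and $\varphi(u)\geq(u-1)^2/4$ for $|u-1|\leq 1/2$. The last claim follows.
\end{proof}

\begin{lemma}
\label{firstsix}
For each $0\leq i\leq 5$, there are nonnegative integers $w_{i6},\ldots,w_{in}$, not all zero, such that $s_iq_i+\sum_{l\geq 6}w_{il}q_l=1$. Put
$$c_l=1-\sum_{i\leq 5}\frac{w_{il}}{s_i},\qquad a_l'=d_6c_l\qquad(6\leq l\leq n).$$
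Then $1/7\leq c_l\leq 1$, and $(a',(q_6,\ldots,q_n))$ is a minimal system satisfying \eqref{tight}.
\end{lemma}

\begin{proof}
Take the head with $K=6$, $b_i=s_i$, and $D=d_6$. By Lemma \ref{close}, Proposition \ref{relations} applies with $\sigma=10^{-8}$. It gives the relations, with $w_i\neq 0$ and $|w_{il}|\leq 3/\sigma$. Since $|w_{il}|q_l\leq 2\eta_i<2\cdot 10^{-28}$ and $q_6\geq q_7>10^{-27}$, we have $w_{i6}=w_{i7}=0$.

Suppose that $w_{ik}<0$. Put $\alpha_k=\sigma/(2|w_{ik}|)$ and $\alpha_l=0$ for $l\neq k$. Lemma \ref{tools}(1), applied to all the indices $6,\ldots,n$, gives $\tau$ and $\xi=\alpha+\nu$ with $\xi_l\equiv\tau q_l$ and $\sum\xi_l\leq\sigma$. Then $-\tau\eta_i\equiv\sigma/2-w_i\cdot\nu$. By \eqref{lacunary},
$$|w_i\cdot\nu|\leq\frac{6}{\sigma}\sum_{l\geq 8}\kappa_l\leq\frac{72\pi_7}{\sigma}\leq\frac{360}{\sigma d_7}<\frac{\sigma}{4}.$$
As $D\eta_i<\sigma/4$, this contradicts Lemma \ref{tools}(2). So all $w_{il}\geq 0$, and $c_l\leq 1$.

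For $6\leq k\leq n$, Proposition \ref{relations}(b) now gives
\begin{equation}
\label{cbound}
c_kq_k+T_{k+1}\geq T_k'/D\geq\pi_k\geq q_k/6.
\end{equation}
By \eqref{lacunary}, $c_k\geq 1/7$. So $a_l'\geq D/7>3/\sigma\geq w_{il}$, and the new system is minimal by Lemma \ref{descend}.

It remains to prove \eqref{tight} for the new system. This is where the constant 4 enters. For $7\leq k\leq n$, put $\rho_k=T_k/\pi_k=\lambda_k/P_k$ and $\rho_k'=T_k'/\pi_k'\geq 1$. For a sequence $(f_k)$, write
$$\Pi(f)=f_nf_{n-1}\prod_{k=7}^{n-2}f_k^2.$$
Let $\Theta=\prod_{k=7}^n\theta_k$, so that $1-5/D\leq\Theta\leq 1$. By Lemma \ref{close},
$$\prod_{k=7}^{n-2}\rho_k\leq\Theta^{-1}\prod_{k=7}^{n-2}\lambda_k\leq\Theta^{-2}P_{n-1}
\qquad\text{and}\qquad
\rho_{n-1}\rho_n\leq\frac{\lambda_n}{\Theta P_{n-1}^2}.$$
Thus $\Pi(\rho)\leq 4\Theta^{-5}$.

Because every $w_i$ is nonzero and nonnegative, $\sum_l(1-c_l)\geq\sum_{i\leq5}1/s_i=1-1/D$. Put $y=\sum_{k=7}^{n-2}(1-c_k)$. Since $c_6=1$, we get $c_{n-1}+c_n\leq 1+y+1/D$. Therefore
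$$\Pi(c)\leq\tfrac14(1+y+1/D)^2e^{-2y}\leq\tfrac14(1+1/D)^2.$$
Finally, $T_{k+1}\leq 5T_k/s_k$. So the first inequality in \eqref{cbound} and the bound $\pi_k'\geq D\pi_k$ give $\rho_k'\leq c_k\rho_k(1+35/s_k)$. Multiplying these, we find that
$$\Pi(\rho')\leq(1+1/D)^3\,\Theta^{-5}<1+10^{-5}.$$
Each factor $\rho_k'$ is at least 1, and so each is less than $1+10^{-5}$.
\end{proof}

\begin{proof}
(Theorem \ref{optimal})
Put $b_i=s_i$ for $i\leq 5$. We will define $b_6,\ldots,b_{n-1}$ in turn, writing $D_k=b_0\cdots b_{k-1}$. For $6\leq k\leq n-1$, we construct a minimal system $(a^{(k)},(q_k,\ldots,q_n))$ that satisfies \eqref{tight}, with
$$10^6\leq a_l^{(k)}\leq D_k\leq d_k\qquad(k\leq l\leq n).$$
Lemma \ref{firstsix} provides this for $k=6$. Given the $k$th system, \eqref{tight} and the bound $q_k\leq 5/d_k$ show that
$$1\leq(a_k^{(k)}+2)q_k\leq 10a_k^{(k)}/d_k.$$
So $a_l^{(k)}\leq 10a_k^{(k)}$, and Proposition \ref{step} applies. It gives nonnegative integers $w_{kl}$ for $l>k$, not all zero, and we have
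$$b_k=a_k^{(k)}+1,\qquad b_kq_k+\sum_{l>k}w_{kl}q_l=1,\qquad a_l^{(k+1)}=b_ka_l^{(k)}-(b_k-1)w_{kl}.$$
The required bounds pass to $k+1$, since $a_l^{(k)}\leq a_l^{(k+1)}\leq b_ka_l^{(k)}$ and $b_k\leq s_k$. The last step, $k=n-1$, gives $a_n^{(n)}\epsilon=1$.

Put $U=a_{n-1}^{(n-1)}$ and $V=a_n^{(n-1)}$. Since $w_{n-1,n}\geq 1$,
\begin{equation}
\label{last}
1/\epsilon=(U+1)V-Uw_{n-1,n}\leq(U+1)(V-1)+1.
\end{equation}
We will show that $U+V\leq 2t+1$, where $t=d_{n-1}/2$.

Let $\mu_i=1/D_i-1/D_{i+1}=(b_i-1)/D_{i+1}$. This is $1/s_i$ for $i\leq 5$. By the recursion,
\begin{equation}
\label{deficit}
1-\frac{a_l^{(k)}}{D_k}=\sum_{i<k}\mu_iw_{il}\qquad(6\leq k\leq l\leq n).
\end{equation}
For $6\leq k\leq n-2$, put $y_k=1-a_k^{(k)}/D_k$, which lies in $[0,1)$. Let $y=\sum y_k$. Using \eqref{deficit} and the fact that each $w_i$ is nonzero, we have
\begin{equation}
\label{budget}
y+\Big(1-\frac{U}{D_{n-1}}\Big)+\Big(1-\frac{V}{D_{n-1}}\Big)=\sum_{i\leq n-2}\mu_i\sum_lw_{il}\geq 1-\frac{1}{D_{n-1}}.
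\end{equation}
That is, $U+V\leq(1+y)D_{n-1}+1$.

If $y_k>0$, then \eqref{deficit} gives $D_ky_k\geq(b_i-1)b_{i+1}\cdots b_{k-1}\geq 2$ for some $i<k$, and so $d_ky_k>1$. It follows that in every case
$$(1+y_k)b_k\leq(1+y_k)\big((1-y_k)d_k+1\big)=s_k+y_k(1-d_ky_k)\leq s_k,$$
with strict inequality if $y_k>0$. Since $1+y\leq\prod(1+y_k)$, we get $(1+y)D_{n-1}\leq d_{n-1}=2t$, with strict inequality if $y>0$. Thus $U+V\leq 2t+1$. As $U$ and $V$ are integers, \eqref{last} yields
$$1/\epsilon\leq t(t+1)+1=m_n.$$
This proves the bound on the mld.

Since we assumed that $\epsilon\leq 1/m_n$, equality holds throughout. So $y=0$, which gives $b_i=s_i$ for all $i\leq n-2$. Equality in \eqref{budget} says that for each $i\leq n-2$, the vector $w_i$ has a single nonzero entry, equal to 1. Because $y=0$, that entry is in position $n-1$ or $n$. Also $w_{n-1,n}=1$, and $U$ is $t$ or $t-1$.

Let $I$ be the set of $i\leq n-2$ with $w_{i,n-1}=1$. By \eqref{deficit},
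$$\sum_{i\in I}\frac{1}{s_i}=1-\frac{U}{2t}\in\Big\{\frac12,\ \frac12+\frac{1}{2t}\Big\}.$$
The fractions $1/s_1,\ldots,1/s_{n-2}$ have sum less than $1/2$, and each exceeds $1/(2t)$. So $I=\{0\}$ and $U=t$. The relations are now
$$2q_0+q_{n-1}=1,\qquad s_iq_i+\epsilon=1\quad(1\leq i\leq n-2),\qquad(t+1)q_{n-1}+\epsilon=1.$$
With $\epsilon=1/m_n$, their solution is $q_i=p_i/m_n$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ambro} F.~Ambro. The set of toric minimal log discrepancies. {\it Cent. Eur. J. Math.} {\bf 4} (2006), 358--370.

\bibitem{Averkov} G.~Averkov. On the size of lattice simplices with a single interior lattice point. {\it SIAM J. Discrete Math.} {\bf 26} (2012), 515--526.

\bibitem{AKN} G.~Averkov, J.~Kr\"umpelmann, and B.~Nill. Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results. {\it Adv. Math.} {\bf 274} (2015), 118--166.

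\bibitem{Borisov} A.~Borisov. Minimal discrepancies of toric singularities. {\it Manuscripta Math.} {\bf 92} (1997), 33--45.

\bibitem{Esser} L.~Esser. Minimal log discrepancies of hypersurface mirrors. {\it Forum Math. Sigma} {\bf 12} (2024).

\bibitem{ET} L.~Esser and B.~Totaro. Log canonical pairs with conjecturally minimal volume. arXiv preprint (2023).

\bibitem{ETW} L.~Esser, B.~Totaro, and C.~Wang. Calabi--Yau varieties of large index. arXiv preprint (2022).

\bibitem{Hensley} D.~Hensley. Lattice vertex polytopes with interior lattice points. {\it Pacific J. Math.} {\bf 105} (1983), 183--191.

\bibitem{IK} O.~Izhboldin and L.~Kurliandchik. Unit fractions. {\it Proc. St. Petersburg Math. Soc.} III, Amer. Math. Soc. Transl. Ser. 2, {\bf 166} (1995), 193--200.

\bibitem{Jiang} C.~Jiang. A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three. {\it J. Algebraic Geom.} {\bf 30} (2021), 759--800.

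\bibitem{Kollar} J.~Koll\'ar. {\it Singularities of the minimal model program.} Cambridge (2013).

\bibitem{Lawrence} J.~Lawrence. Finite unions of closed subgroups of the $n$-dimensional torus. {\it Applied geometry and discrete mathematics}, 433--441. Amer. Math. Soc. (1991).

\bibitem{LS} J.~Liu and V.~V.~Shokurov. Optimal bounds on surfaces. arXiv:2305.19248.

\bibitem{LX} J.~Liu and L.~Xiao. An optimal gap of minimal log discrepancies for threefold non-canonical singularities. {\it J. Pure Appl. Algebra} {\bf 225} (2021).

\bibitem{Sound} K.~Soundararajan. Approximating 1 from below using $n$ Egyptian fractions. arXiv:math/0502247.

\end{thebibliography}

\end{document}
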